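\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}_{k,n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[On strange duality in $QK(Gr(k,n))$]{On strange duality in quantum $K$-theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a strange duality for the quantum $K$-theory of the Grassmannian $X=Gr(k,n)$. After localization, it identifies $QK(X)$ with the quantum \emph{cohomology} of $X$, taken equivariantly for a circle action. Schubert structure sheaves go to classes of dual Schubert varieties divided by the class of a point. As applications, we express every structure constant of $QK(X)$ of positive degree as a single equivariant cohomological Gromov-Witten invariant, and we identify the coefficients of the largest power of $q$ in a quantum product, outside an explicit range, with classical $K$-theoretic Littlewood-Richardson coefficients.
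\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum cohomology of the Grassmannian $X=Gr(k,n)$ has two symmetries that are invisible in classical cohomology. One is Seidel representation, an action of a cyclic group of order $n$. The other is strange duality, a ring involution that inverts the quantum parameter. It was found by Postnikov \cite{Post} and Hengelbrock \cite{Heng}, and was extended to (co)minuscule varieties by Chaput, Manivel and Perrin \cite{CMP}.

Put $m=n-k$, and let $\cP$ be the set of partitions $\lambda=(\lambda_1,\cdots,\lambda_k)$ with $\lambda_1\leq m$. Let $X^\lambda$ be a Schubert variety of codimension $|\lambda|$, and let $\lambda^\vee=(m-\lambda_k,\cdots,m-\lambda_1)$. Strange duality is the automorphism of $QH^*(X)[q^{-1}]$ given by
\begin{equation}\label{SDH}
 q\mapsto q^{-1},\qquad [X^\lambda]\mapsto [X^{\lambda^\vee}]\star[\mathrm{pt}]^{-1}.
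\end{equation}
The first symmetry reduces the smallest power of $q$ in a product of Schubert classes to classical Schubert calculus, and the second does the same for the largest power \cite{Belk,Post}.

In the quantum $K$-theory $QK(X)$, the classes $\cO^\lambda=[\cO_{X^\lambda}]$ multiply by
$$\cO^\lambda*\cO^\mu=\sum_{\nu,d}N_{\lambda,\mu}^{\nu,d}\,q^d\,\cO^\nu.$$
The sum is finite, and only involves terms with $r:=|\nu|+nd-|\lambda|-|\mu|\geq 0$ \cite{BuMi}. The positivity $(-1)^rN_{\lambda,\mu}^{\nu,d}\geq 0$ is due to Buch, Chaput, Mihalcea and Perrin \cite{BCMP22}, who recently extended it to all $G/P$ \cite{BCMP26}. There are positive formulas for multiplication by special classes \cite{BuMi,FGLX} and by hooks \cite{Haml}, and general formulas with cancellations by Gorbounov, Korff and Mihalcea \cite{GKM}. Seidel representation on $QK(X)$ was studied by Li, Liu, Song and Yang \cite{LLSY}, who used it to reduce the smallest power of $q$ to $K(X)$. They pointed out two obstacles to going further: strange duality is missing in quantum $K$-theory, and $N_{\lambda,\mu}^{\nu,d}$ is not a single Gromov-Witten invariant.

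Our main result is that strange duality does extend, provided that its target is allowed to be \emph{equivariant cohomology}. Write $\bC^n=A\oplus B$ with $\dim A=m$ and $\dim B=k$. Let $\bC^*$ act trivially on $A$ and by scalars on $B$, with weight $t\in H^2_{\bC^*}(\mathrm{pt})$. Fix complete flags $A_\bullet$ in $A$ and $B_\bullet$ in $B$. For $\lambda\in\cP$, we set
\begin{equation}\label{defY}
 Y_\lambda=\{V\in X\mid \dim V\cap (A_{\lambda_j}\oplus B_{k+1-j})\geq k+1-j,\ 1\leq j\leq k\}.
\end{equation}
This is a $\bC^*$-stable translate of $X^{\lambda^\vee}$, whose reference flag depends on $\lambda$. In particular, $Y_\emptyset$ is the point $B$. We denote the quantum parameter of $QH^*_{\bC^*}(X)$ by $p$, and the equivariant Chern roots of the dual tautological subbundle by $y_1,\cdots,y_k$. We put
$$\eta_\lambda=[Y_\lambda],\qquad u=\prod_{a=1}^k y_a,\qquad v=\prod_{a=1}^k(y_a+t),\qquad \bH=QH^*_{\bC^*}(X)[p^{-1}].$$
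Thus $u$ and $v$ are two equivariant lifts of the Seidel class $[X^{(1^k)}]$. Both are invertible in $\bH$, and so is $\eta_\emptyset=u^m$. All products in $\bH$ are quantum products.

On the other side, we use $t$ to record the excess degree $r$. Let $\bK$ be the free $\bZ[t,q^{\pm1}]$-module on the classes $\cO^\lambda$, with the product
$$\cO^\lambda*\cO^\mu=\sum_{\nu,d}(-t)^{r}N_{\lambda,\mu}^{\nu,d}\,q^d\,\cO^\nu.$$
This ring specializes to quantum $K$-theory at $t=-1$, and to quantum cohomology at $t=0$.

\begin{thm}[Strange duality]\label{thmduality}
There is an injective homomorphism $\Theta:\bK\to\bH$ of $\bZ[t]$-algebras with
$$\Theta(q)=p^{-1}\,\frac{v}{u},\qquad \Theta(\cO^\lambda)=\frac{\eta_\lambda}{\eta_\emptyset}\quad\mbox{for all }\lambda\in\cP.$$
It sends $1+t\cO^{(1)}$ to $v/u$, and induces an isomorphism $\bK[(1+t\cO^{(1)})^{-1}]\cong\bH$.
\end{thm}
\noindent At $t=0$ we recover \eqref{SDH}. Hence strange duality exchanges two deformations of $QH^*(X)$, the $K$-theoretic one and the equivariant one.

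Since $\Theta(q)$ is not a scalar in $\bH$, the theorem does not match structure constants term by term. We determine the linear forms dual to the basis $\{\Theta(q^d\cO^\nu)\}$ in \textbf{Proposition \ref{propdual}}, and obtain the following first application. Here $[p^e]$ extracts the coefficient of $p^e$.

\begin{thm}\label{thmGW}
For any $\lambda,\mu,\nu\in\cP$ and $d\geq 0$, we have
\begin{equation}\label{eqGW}
 (-t)^{r}N_{\lambda,\mu}^{\nu,d}=[p^{k-d}]\int_X\eta_\lambda\star\eta_\mu\star\eta_{\nu^\vee}\star u^{d-1}\star v^{k+1-d}.
\end{equation}
If $1\leq d\leq k\leq m$, then the right hand side is the equivariant cohomological Gromov-Witten invariant of genus zero and degree $k-d$, with four marked points of fixed cross-ratio, of the Schubert varieties
$$Y_\lambda,\qquad Y_\mu,\qquad Y_{\nu^\vee},\qquad Gr(k,\,A_{m-d+1}\oplus B_{d-1}).$$
\end{thm}
\noindent We have $Gr(k,n)\cong Gr(m,n)$, and $N_{\lambda,\mu}^{\nu,d}=0$ for $d>\min\{k,m\}$ \cite{BuMi}. So the last statement covers all structure constants of positive degree.

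The second application concerns the largest power of $q$. Let $\lambda\uparrow a$ be the $a$-th Seidel shift of $\lambda$, and let $c_{\alpha,\beta}^\gamma$ be the classical $K$-theoretic Littlewood-Richardson coefficient (see section 3 for both). By Buch's rule \cite{Buch}, $|c_{\alpha,\beta}^\gamma|$ counts set-valued tableaux. We write $\nu+(m^k)$ for the partition obtained by placing $\nu$ to the right of the $k\times m$ rectangle, and $(m^k,\nu)$ for the one obtained by placing $\nu$ below it.

\begin{thm}\label{thmtop}
Let $\lambda,\mu\in\cP$. The largest power of $q$ in $\cO^\lambda*\cO^\mu$ is
$$d_{\max}=\min_{a\in\bZ}D(a),\quad\mbox{where } D(a)=\frac{|\lambda|+|\mu|+km-|\lambda\uparrow a|-|\mu\uparrow(m-a)|}{n}.$$
Take any $a$ with $D(a)=d_{\max}$, and put $\alpha=\lambda\uparrow a$ and $\beta=\mu\uparrow(m-a)$. Then for $\nu\in\cP$ we have
$$N_{\lambda,\mu}^{\nu,d_{\max}}=\begin{cases}
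 c_{\alpha,\beta}^{\nu+(m^k)},&\mbox{if }\nu_k>0\mbox{ or }\min\{\alpha_1,\beta_1\}<m,\\[2pt]
 c_{\alpha,\beta}^{(m^k,\nu)},&\mbox{if }\nu_1=m\mbox{ or }\min\{\alpha_k,\beta_k\}=0.
\end{cases}$$
\end{thm}

\begin{remark}
The value of $d_{\max}$ is known, since it agrees with the one in quantum cohomology \cite{BCMP22}, which was computed in \cite{Post}. The new part is the formula for the coefficients. In cohomology no side condition is needed. In $K$-theory the first formula can fail without its hypothesis (Example \ref{exfail}), and hence so can the second, by transposition.
\end{remark}

For $Gr(3,n)$, most structure constants were reduced to classical ones in \cite{LLSY}, and the rest were found by a direct computation. Theorem \ref{thmtop} completes the reduction.

\begin{cor}\label{corthree}
Every nonzero structure constant of $QK(Gr(3,n))$ is a single classical coefficient $c_{\alpha,\beta}^\gamma$, for explicit partitions $\alpha,\beta,\gamma$.
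\end{cor}

We do not obtain a cancellation-free rule in all degrees for general $k$. The invariant in \eqref{eqGW} is equivariant, and its positivity is not manifest.

\begin{remark}
The proof of Theorem \ref{thmduality} rests on the substitution $x_a=1/y_a$ in Grothendieck polynomials. In the language of Gorbounov and Korff \cite{GoKo}, who described both rings by Bethe ansatz equations, it carries the equations of quantum $K$-theory to those of equivariant quantum cohomology. Inverting the variables of Schubert-type polynomials is a device used in \cite{HMMS}, and the circle action on $A\oplus B$ appears in the work of Knutson and Lederer \cite{KnLe}. Our dual forms involve the factor $1+t\cO^{(1)}$, as does the dual basis of Summers \cite{Summ}. The periodic sequences in section 5 are Postnikov's cylindric shapes \cite{Post}.
\end{remark}

The paper is arranged as follows. Sections 2 and 3 collect what we need about $QH^*_{\bC^*}(X)$ and $QK(X)$ respectively. In section 4, we prove strange duality. In section 5, we construct the dual forms and prove Theorem \ref{thmGW}. In section 6, we treat the largest power of $q$ and the case of $Gr(3,n)$.

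\section{Equivariant quantum cohomology of $Gr(k,n)$}

In this section, we describe $\bH$ as an exterior power, a point of view due to Laksov \cite{Laks} and to Gatto and Santiago \cite{GaSa}.

\subsection*{Presentation}
For polynomials $f_1,\cdots,f_k$ in one variable $y$, we set
$$\langle f_1,\cdots,f_k\rangle=\frac{\det\big(f_j(y_a)\big)_{a,j}}{\Delta},\qquad \Delta=\det\big(y_a^{j-1}\big)_{a,j},$$
and abbreviate this bracket as $\langle f_j\rangle_j$. It is a symmetric polynomial in $y_1,\cdots,y_k$, and
\begin{equation}\label{scale}
 \langle f_j\rangle_j\cdot\prod\nolimits_a g(y_a)=\langle g f_j\rangle_j.
\end{equation}
We put
$$P=y^m(y+t)^k,\qquad \varepsilon=(-1)^{k-1}.$$
Choose coordinates on $A$ and on $B$, and list these $n$ coordinates in any order. Let $w_l=0$ or $t$ according as the $l$-th one belongs to $A$ or $B$. Let $F^c\subset\bC^n$ be the subspace on which the first $c$ coordinates vanish, and set $P_c=\prod_{l\leq c}(y+w_l)$.

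\begin{prop}[Mihalcea \cite{Miha}]\label{proppres}
We have $QH^*_{\bC^*}(X)=\bZ[t,p][y_1,\cdots,y_k]^{S_k}/J$, where $J$ is spanned by the brackets having an entry divisible by $P-\varepsilon p$. For $0\leq c_1<\cdots<c_k<n$, the class of the Schubert variety
$$\{V\in X\mid \dim V\cap F^{c_j}\geq k+1-j,\ 1\leq j\leq k\}$$
is $\langle P_{c_j}\rangle_j$. For a fixed order of the coordinates, these classes form a $\bZ[t,p]$-basis.
\end{prop}

Let us compare this with the formulation in \cite{Miha}, restricted to our circle. The brackets $\langle P_{c_j}\rangle_j$ are the factorial Schur polynomials, and the relations given there are
$$\langle 1,y,\cdots,y^{k-2},y^i(P-\varepsilon p)\rangle,\qquad 0\leq i<k.$$
They lie in $J$. The submodule $J$ is an ideal, because a symmetric polynomial times $\langle f_j\rangle_j$ is a linear combination of brackets $\langle y^{b_j}f_j\rangle_j$. The quotient by $J$ is $\bigwedge^k\big(\bZ[t,p][y]/(P-\varepsilon p)\big)$, which is free of rank $\binom nk$. Hence the two presentations agree. The identification sends the elementary symmetric polynomials $e_i(y)$ to the Chern classes of the dual tautological subbundle, so it is independent of the order of the coordinates.

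Given $\lambda\in\cP$, we take $c_j=m-\lambda_j+j-1$ and put the coordinates of $B$ at the positions $c_j+1$. With coordinates adapted to $A_\bullet$ and $B_\bullet$, we get $F^{c_j}=A_{\lambda_j}\oplus B_{k+1-j}$. Therefore
\begin{equation}\label{eta}
 \eta_\lambda=\big\langle y^{m-\lambda_j}(y+t)^{j-1}\big\rangle_j.
\end{equation}
Since $\langle (y+t)^{j-1}\rangle_j=\langle y^{j-1}\rangle_j=1$, it follows from \eqref{scale} that
\begin{equation}\label{units}
 \eta_\emptyset=u^m,\qquad u^mv^k=\langle Py^{j-1}\rangle_j=(\varepsilon p)^k=p^k.
\end{equation}
In particular, $u$ and $v$ are units in $\bH$. Consequently, brackets with entries in $\bZ[t,p^{\pm1}][y,P^{-1}]$ define elements of $\bH$. Formula \eqref{scale} remains valid for them, and each entry only matters modulo $P-\varepsilon p$.

\subsection*{Integration}
We extend the equivariant integral to a $\bZ[t,p^{\pm1}]$-linear form $\int_X$ on $\bH$. For $f\in\bZ[t,p^{\pm1}][y,P^{-1}]$, let $\Res f$ be the coefficient of $y^{-1}$ in the expansion of $f$ at $y=\infty$. For integers $a$ and $b$, we have
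\begin{equation}\label{res}
 \Res\big(y^a(y+t)^b\big)=\begin{cases}0,&\mbox{if }a+b<-1,\\ 1,&\mbox{if }a+b=-1,\\ 0,&\mbox{if }a\geq0\mbox{ and }b\geq 0.\end{cases}
\end{equation}
Hence the following sum is finite:
\begin{equation}\label{tau}
 \tau(f)=\sum_{c\in\bZ}(\varepsilon p)^c\Res\big(fP^{-c-1}\big).
\end{equation}
It satisfies $\tau(Pf)=\varepsilon p\,\tau(f)$. If $f$ is a polynomial of degree less than $n$, then $\tau(f)$ is its coefficient of $y^{n-1}$.

\begin{lemma}\label{lemint}
In $\bH$, we have $\displaystyle\int_X\langle f_j\rangle_j\star\langle g_l\rangle_l=(-1)^{\binom k2}\det\big(\tau(f_jg_l)\big)_{j,l}$.
\end{lemma}
\begin{proof}
For a symmetric $F$, let $I(F)$ be the result of applying $\tau$ in each of the $k$ variables to $(-1)^{\binom k2}F\Delta^2/k!$. Expanding two determinants, we see that $I(\langle f_j\rangle_j\langle g_l\rangle_l)$ equals the right hand side of the statement. Taking $g_l=y^{l-1}$, we find that $I$ vanishes on brackets with an entry divisible by $P-\varepsilon p$. Thus $I$ descends to $\bH$, and it suffices to compare it with $\int_X$ on a Schubert basis.

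If $c_1<m$, then $\tau(P_{c_1}y^{l-1})=0$ for $1\leq l\leq k$, so that $I(\langle P_{c_j}\rangle_j)=0$. Otherwise $c_j=m+j-1$ for all $j$, and the Schubert variety is a point. In this case $\tau(P_{c_j}y^{l-1})$ equals $0$ for $j+l\leq k$ and $1$ for $j+l=k+1$, so that $I(\langle P_{c_j}\rangle_j)=1$. These are the values of $\int_X$.
\end{proof}

\section{Quantum $K$-theory of $Gr(k,n)$}

\subsection*{Grothendieck polynomials}
For a partition $\lambda$ with at most $k$ parts, we set
\begin{equation}\label{defG}
 G_\lambda=\frac{\det\big(x_a^{\lambda_j+k-j}(1+tx_a)^{j-1}\big)_{a,j}}{\det\big(x_a^{k-j}\big)_{a,j}}\in\bZ[t][x_1,\cdots,x_k]^{S_k}.
\end{equation}
At $t=-1$ this is the stable Grothendieck polynomial in $k$ variables (see \cite{IkNa}). In particular, $1+tG_{(1)}=\prod_a(1+tx_a)$. Let $c_{\alpha,\beta}^\gamma$ be the structure constants of the stable Grothendieck polynomials \cite{Buch}. They are invariant under transposing all three partitions, and $N_{\alpha,\beta}^{\gamma,0}=c_{\alpha,\beta}^\gamma$ whenever $\alpha,\beta,\gamma\in\cP$. We have
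\begin{equation}\label{prodG}
 G_\alpha G_\beta=\sum_\gamma(-t)^{|\gamma|-|\alpha|-|\beta|}c_{\alpha,\beta}^\gamma\, G_\gamma,
\end{equation}
where $\gamma$ runs over the partitions with at most $k$ parts.

Let $\Lambda_b$ be the $\bZ[t]$-module of symmetric polynomials of degree at most $b$ in each $x_a$.

\begin{lemma}\label{lemLambda}
The polynomials $G_\lambda$ with $\lambda_1\leq b$ form a basis of $\Lambda_b$. Moreover, $\Lambda_b$ is spanned by products of at most $b$ factors of the form $G_{(1^i)}$, $1\leq i\leq k$.
\end{lemma}
\begin{proof}
In each variable, the numerator in \eqref{defG} has degree at most $\lambda_1+k-1$, and the denominator has degree $k-1$. Thus $G_\lambda\in\Lambda_{\lambda_1}$. Moreover, $G_\lambda$ is the Schur polynomial $s_\lambda$ plus terms of higher degree in $x$. The first claim follows, since the $s_\lambda$ with $\lambda_1\leq b$ form a basis of $\Lambda_b$. The second claim holds because $\Lambda_b$ is spanned by products of at most $b$ elementary symmetric polynomials, each of which lies in $\Lambda_1$.
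\end{proof}
\noindent In particular, only partitions with $\gamma_1\leq\alpha_1+\beta_1$ occur in \eqref{prodG}.

\subsection*{Seidel representation}
Let $\cT$ denote multiplication by $\cO^{(1^k)}$ on $\bK$. The next proposition is all that the proof of Theorem \ref{thmduality} needs to know about quantum $K$-products. Both parts are cases of the Pieri rule of \cite{BuMi}. Part (1) is \cite[Theorem 1.1]{LLSY}, and part (2) is \cite[Corollary 5.5]{LLSY} for $Gr(m,n)\cong X$.

\begin{prop}\label{propSeidel}
Let $\mu\in\cP$.
\begin{enumerate}
\item We have $\cT(\cO^\mu)=\cO^{\mu+(1^k)}$ if $\mu_1<m$, and $\cT(\cO^\mu)=q\,\cO^{(\mu_2,\cdots,\mu_k,0)}$ if $\mu_1=m$.
\item If $\mu_1<m$ and $1\leq i\leq k$, then no positive power of $q$ occurs in $\cO^{(1^i)}*\cO^\mu$.
\end{enumerate}
\end{prop}

It follows that $\cT^n=q^k$, so that $\cT$ is invertible on $\bK$. For $a\in\bZ$, the Seidel shift $\mu\uparrow a\in\cP$ is defined by
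\begin{equation}\label{shift}
 \cT^a(\cO^\mu)=q^{(ak+|\mu|-|\mu\uparrow a|)/n}\,\cO^{\mu\uparrow a}.
\end{equation}
It depends only on $a$ modulo $n$, and $(\mu\uparrow a)^\vee=\mu^\vee\uparrow(-a)$ \cite[section 2]{LLSY}.

\section{Strange duality}

For any sequence $\kappa=(\kappa_1,\cdots,\kappa_k)\in\bZ^k$, we define elements of $\bH$ by
$$\Gamma_\kappa=\big\langle y^{-\kappa_j}(y+t)^{j-1}\big\rangle_j,\qquad z=\frac vu,\qquad Q=\frac zp.$$
Since $u$ is a unit, the substitution $x_a=1/y_a$ gives a ring homomorphism
$$\iota:\bZ[t][x_1^{\pm1},\cdots,x_k^{\pm1}]^{S_k}\longrightarrow\bH.$$

\begin{lemma}\label{lemGamma}
Let $\kappa\in\bZ^k$.
\begin{enumerate}
\item We have $\Gamma_{\kappa+(1^k)}=u^{-1}\Gamma_\kappa$. If $\kappa\in\cP$, then $\Gamma_\kappa=\eta_\kappa/\eta_\emptyset$.
\item If $\kappa$ is a partition, then $\Gamma_\kappa=\iota(G_\kappa)$.
\item We have $\Gamma_\kappa=Q\,\Gamma_{(\kappa_2-1,\cdots,\kappa_k-1,\kappa_1-m-1)}$.
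\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from \eqref{scale}, \eqref{eta} and \eqref{units}. For $x=1/y$, we have
$$x^{\kappa_j+k-j}(1+tx)^{j-1}=y^{1-k}\cdot y^{-\kappa_j}(y+t)^{j-1},\qquad x^{k-j}=y^{1-k}\cdot y^{j-1}.$$
The factors $y_a^{1-k}$ cancel in \eqref{defG}, which proves (2).

Modulo $P-\varepsilon p$, the first entry $y^{-\kappa_1}$ of $\Gamma_\kappa$ equals $\varepsilon p^{-1}y^{m-\kappa_1}(y+t)^k$. Moving it to the last position produces another sign $\varepsilon$. Hence
\begin{align*}
 \Gamma_\kappa&=p^{-1}\big\langle y^{-\kappa_2}(y+t),\cdots,y^{-\kappa_k}(y+t)^{k-1},y^{m-\kappa_1}(y+t)^k\big\rangle\\
 &=p^{-1}v\,\Gamma_{(\kappa_2,\cdots,\kappa_k,\kappa_1-m)}.
\end{align*}
Now (3) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmduality}]
Define a $\bZ[t]$-linear map by $\Theta(q^d\cO^\lambda)=Q^d\Gamma_\lambda$. By Lemma \ref{lemGamma} (1), it takes the stated values on $q$ and $\cO^\lambda$.

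We first show that
\begin{equation}\label{ThetaT}
 \Theta(\cT F)=u^{-1}\Theta(F)\quad\mbox{for all }F\in\bK.
\end{equation}
We may assume $F=\cO^\mu$, so that the right hand side is $\Gamma_{\mu+(1^k)}$. If $\mu_1<m$, this is $\Theta(\cO^{\mu+(1^k)})$. If $\mu_1=m$, it is $Q\,\Gamma_{(\mu_2,\cdots,\mu_k,0)}$ by Lemma \ref{lemGamma} (3). Thus \eqref{ThetaT} follows from Proposition \ref{propSeidel} (1).

Let $\psi:\Lambda_m\to\bK$ be the $\bZ[t]$-linear map with $\psi(G_\lambda)=\cO^\lambda$. Then $\Theta\circ\psi=\iota$ on $\Lambda_m$ by Lemma \ref{lemGamma} (2). If $\mu_1<m$, then $G_{(1^i)}G_\mu\in\Lambda_m$, so every partition in its expansion \eqref{prodG} belongs to $\cP$. By Proposition \ref{propSeidel} (2), we conclude that
\begin{equation}\label{psi}
 \cO^{(1^i)}*\psi(f)=\psi\big(G_{(1^i)}f\big)\quad\mbox{for all }f\in\Lambda_{m-1}\mbox{ and }1\leq i\leq k.
\end{equation}
Applying $\Theta$, we see that the identity
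\begin{equation}\label{mult}
 \Theta\big(\cO^{(1^i)}*F\big)=\Theta\big(\cO^{(1^i)}\big)\,\Theta(F)
\end{equation}
holds for $F=\cO^\mu$ with $\mu_1<m$. By \eqref{ThetaT} and the associativity of $*$, the set of all $F$ satisfying \eqref{mult} is a $\bZ[t,q^{\pm1}]$-submodule stable under $\cT^{\pm1}$. Every partition in $\cP$ has a Seidel shift whose first part is less than $m$. Hence \eqref{mult} holds for all $F\in\bK$.

By Lemma \ref{lemLambda} and repeated use of \eqref{psi}, every $\cO^\lambda$ is a polynomial in the classes $\cO^{(1^i)}$ with coefficients in $\bZ[t]$. Therefore $\Theta$ is a ring homomorphism.

Modulo $t$, we have $u=v$ and $\Theta(q^d\cO^\lambda)=p^{-d}u^{-m}[X^{\lambda^\vee}]$. These elements form a $\bZ$-basis of $\bH/t\bH$, so $\Theta$ is injective modulo $t$. Since both rings are free over $\bZ[t]$, $\Theta$ is injective.

Finally, we have $\Theta(1+t\cO^{(1)})=\iota\big(\prod_a(1+tx_a)\big)=z$, which is a unit. The image of $\Theta$ contains $u^{\pm1}$ by \eqref{ThetaT}, and contains $\iota(e_i(x))$ because $e_i(x)\in\Lambda_1$. Hence
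\begin{equation}\label{image}
 \operatorname{im}\iota\subset\operatorname{im}\Theta.
\end{equation}
In particular, it contains all symmetric polynomials in $y$. After inverting $z$, it also contains $p^{\pm1}=(z/Q)^{\pm1}$, and so it becomes the whole of $\bH$.
\end{proof}

\begin{example}
In $Gr(2,4)$, we have
$$\eta_{(2,1)}=y_1+y_2+t,\qquad \eta_{(1,1)}=y_1y_2,\qquad \eta_{(2)}=y_1^2+y_1y_2+y_2^2+t(y_1+y_2).$$
Thus $\eta_{(2,1)}^2=\eta_{(2)}+\eta_{(1,1)}+t\,\eta_{(2,1)}$. Since $\eta_{(1)}=u\,\eta_{(2,1)}$ and $\eta_\emptyset=u^2$, dividing by $u^2$ gives the image under $\Theta$ of
$$\cO^{(1)}*\cO^{(1)}=\cO^{(2)}+\cO^{(1,1)}+t\,\cO^{(2,1)}.$$
The $K$-theoretic correction on one side is the equivariant correction on the other.
\end{example}

\section{Structure constants as cohomological Gromov-Witten invariants}

\subsection{Dual forms}
For $\nu\in\cP$ and $e\in\bZ$, we define a $\bZ[t]$-linear form $\varphi_{\nu,e}:\bH\to\bZ[t]$ by
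$$\varphi_{\nu,e}(F)=[p^0]\int_X F\,Q^{-e}\,z\,u^m\,\eta_{\nu^\vee}.$$
Throughout sections 5 and 6, every sequence $\kappa\in\bZ^k$ is extended to all integer indices by the rule $\kappa_{j+k}=\kappa_j-m$. If $\kappa\in\cP$, then the extended sequence is weakly decreasing.

\begin{prop}\label{propdual}
Let $\nu\in\cP$, $e\in\bZ$ and $\kappa\in\bZ^k$.
\begin{enumerate}
\item If $\varphi_{\nu,e}(\Gamma_\kappa)\neq0$, then for every $j\in\bZ$ there exists $j'\geq j$ with $\nu_j\leq\kappa_{j'+e}-e$.
\item If $\kappa\in\cP$, then $\varphi_{\nu,e}(\Gamma_\kappa)=\delta_{e,0}\,\delta_{\kappa,\nu}$.
\end{enumerate}
Consequently, for any $F\in\bK$, the coefficient of $q^e\cO^\nu$ in $F$ is $\varphi_{\nu,e}(\Theta(F))$.
\end{prop}
\begin{proof}
By \eqref{scale} and \eqref{eta}, we have
\begin{align*}
 \Gamma_\kappa\,Q^{-e}z\,u^m&=p^e\,\big\langle y^{m-\kappa_j+e-1}(y+t)^{j-e}\big\rangle_j,\\
 \eta_{\nu^\vee}&=(-1)^{\binom k2}\big\langle y^{\nu_i}(y+t)^{k-i}\big\rangle_i.
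\end{align*}
Lemma \ref{lemint} and \eqref{tau} therefore give
\begin{equation}\label{det}
 \varphi_{\nu,e}(\Gamma_\kappa)=[p^{-e}]\det\Big(\sum_{c\in\bZ}(\varepsilon p)^c\Res\big(y^{\nu_{i+kc}-\kappa_j+e-1}(y+t)^{j-e-i-kc}\big)\Big)_{j,i}.
\end{equation}
A term on the right hand side is specified by a permutation $\sigma\in S_k$ and integers $c_1,\cdots,c_k$ with sum $-e$. We encode it by the bijection $w:\bZ\to\bZ$ determined by
$$w(j-e)=\sigma(j)+kc_j\ \mbox{ for }1\leq j\leq k,\qquad w(j+k)=w(j)+k\ \mbox{ for all }j.$$
The sum of $w(j)-j$ over a period is $k\sum_jc_j+ke=0$, so $w$ is an affine permutation. Put $\tilde\kappa_j=\kappa_{j+e}-e$. Up to sign, the term is
$$\prod_{j=1}^k\Res\big(y^{\nu_{w(j)}-\tilde\kappa_j-1}(y+t)^{j-w(j)}\big),$$
where we have used that the $j$-th factor depends only on $j$ modulo $k$. Suppose that this term is nonzero. Then by \eqref{res}, the following hold for all $j\in\bZ$:
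\begin{enumerate}
\item[a)] $\nu_{w(j)}-w(j)\geq\tilde\kappa_j-j$;
\item[b)] if $w(j)\leq j$, then $\nu_{w(j)}\leq\tilde\kappa_j$.
\end{enumerate}

For every $j$, there exists $j'\geq j$ with $w(j')\leq j$. Indeed, if $w(j)\leq j$, we take $j'=j$. If $w(j)>j$, we use the fact that an affine permutation moves as many integers from $(j,\infty)$ into $(-\infty,j]$ as in the opposite direction. Since $\nu$ is weakly decreasing, b) gives
\begin{equation}\label{ineq}
 \nu_j\leq\nu_{w(j')}\leq\tilde\kappa_{j'}.
\end{equation}
This proves (1).

Now assume $\kappa\in\cP$. Then $\tilde\kappa$ is weakly decreasing, so that $\nu_j\leq\tilde\kappa_j$ for all $j$ by \eqref{ineq}. Since $w$ is an affine permutation, we have $\sum_{j=1}^k(\nu_{w(j)}-w(j))=\sum_{j=1}^k(\nu_j-j)$. Summing a) over $1\leq j\leq k$, we obtain $\sum_{j=1}^k\nu_j\geq\sum_{j=1}^k\tilde\kappa_j$. Hence $\nu=\tilde\kappa$, and equality holds in a) for every $j$. As $\nu_j-j$ is strictly decreasing, $w$ is the identity.

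If $e>0$, then $\nu_k=\kappa_{k+e}-e<0$. If $e<0$, then $\nu_1=\kappa_{1+e}-e>m$. Both are impossible, so $e=0$ and $\kappa=\nu$. In this case the only surviving term has $\sigma=\mathrm{id}$ and all $c_j=0$, and it equals $1$ by \eqref{res}. This proves (2).

The last assertion follows from (2) and the identity $\varphi_{\nu,e}(Q^d\Gamma_\kappa)=\varphi_{\nu,e-d}(\Gamma_\kappa)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmGW}}
By Theorem \ref{thmduality} and Proposition \ref{propdual}, we have
$$(-t)^rN_{\lambda,\mu}^{\nu,d}=\varphi_{\nu,d}\big(u^{-2m}\eta_\lambda\eta_\mu\big)=[p^{-d}]\int_X\eta_\lambda\,\eta_\mu\,\eta_{\nu^\vee}\,u^{-m}z^{1-d}.$$
By \eqref{units}, $u^{-m}z^{1-d}=p^{-k}u^{d-1}v^{k+1-d}$. This proves \eqref{eqGW}.

Now assume $1\leq d\leq k\leq m$. We order the coordinates so that $F^k=A_{m-d+1}\oplus B_{d-1}$, and hence $P_k=y^{d-1}(y+t)^{k+1-d}$. In Proposition \ref{proppres}, we take $c_j=k+j-1$. The corresponding Schubert variety is $Gr(k,F^k)$. Since $P_{c_j}$ is $P_k$ times a monic polynomial of degree $j-1$, its class is
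$$\langle P_k\,y^{j-1}\rangle_j=u^{d-1}\star v^{k+1-d}.$$
By the splitting axiom, the coefficient of $p^e$ in the integral of a quantum product of four classes is their four-pointed invariant of degree $e$ with fixed cross-ratio. This completes the proof.\qed

\begin{example}
In $QK(Gr(2,4))$, we have $\cO^{(1)}*\cO^{(2,1)}=\cO^{(2,2)}+q-q\,\cO^{(1)}$. For the last term, the left hand side of \eqref{eqGW} is $t$. Write $\zeta=\eta_{(2,1)}=\langle1,y(y+t)\rangle$. Then $\eta_{(1)}=u\zeta$, and $uv\zeta=\langle y(y+t),P\rangle=p\,\zeta$. So the right hand side is
$$[p^1]\int_X u\,v^2\zeta^3=[p^0]\int_X v\,\zeta^3.$$
This is the classical integral of $\zeta^3$ over $Gr(2,A\oplus B_1)\cong\mathbb{P}^2$. There $\zeta$ is the first Chern class of the quotient line bundle, and $\zeta^2(\zeta-t)=0$. Hence the integral equals $t$, as predicted.
\end{example}

\section{Quantum-to-classical for the largest power of $q$}

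\subsection{Proof of Theorem \ref{thmtop}}
The operator $\cT^m$ is multiplication by the point class $\cO^{(m^k)}$. For $\alpha,\beta\in\cP$, we define $M_{\alpha,\beta}^{\nu,e}\in\bZ[t]$ by
\begin{equation}\label{defM}
 \cT^{-m}(\cO^\alpha*\cO^\beta)=\sum_{\nu\in\cP}\sum_{e\in\bZ}M_{\alpha,\beta}^{\nu,e}\,q^e\,\cO^\nu.
\end{equation}
By Theorem \ref{thmduality} and \eqref{ThetaT}, this is equivalent to
\begin{equation}\label{etaprod}
 \eta_\alpha\star\eta_\beta=\sum_{\nu,e}M_{\alpha,\beta}^{\nu,e}\,Q^e\,\eta_\nu.
\end{equation}

\begin{prop}\label{proptop}
We have $M_{\alpha,\beta}^{\nu,e}=0$ for all $e>0$. Moreover,
$$M_{\alpha,\beta}^{\nu,0}\big|_{t=-1}=\begin{cases}
 c_{\alpha,\beta}^{\nu+(m^k)},&\mbox{if }\nu_k>0\mbox{ or }\min\{\alpha_1,\beta_1\}<m,\\[2pt]
 c_{\alpha,\beta}^{(m^k,\nu)},&\mbox{if }\nu_1=m\mbox{ or }\min\{\alpha_k,\beta_k\}=0.
\end{cases}$$
\end{prop}
\begin{proof}
The image of the left hand side of \eqref{defM} under $\Theta$ is $u^m\iota(G_\alpha G_\beta)$. By \eqref{prodG}, Lemma \ref{lemGamma} and Proposition \ref{propdual}, we have
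\begin{equation}\label{Msum}
 M_{\alpha,\beta}^{\nu,e}=\sum_\gamma(-t)^{|\gamma|-|\alpha|-|\beta|}\,c_{\alpha,\beta}^\gamma\;\varphi_{\nu,e}\big(\Gamma_{\gamma-(m^k)}\big).
\end{equation}
Here $\gamma$ has at most $k$ parts, and $\gamma_1\leq\alpha_1+\beta_1$. Let $e\geq0$, and put $\kappa=\gamma-(m^k)$, so that $\kappa_1\leq\alpha_1+\beta_1-m\leq m$.

If $\kappa_k\geq0$, then $\kappa\in\cP$, and $\varphi_{\nu,e}(\Gamma_\kappa)=\delta_{e,0}\delta_{\kappa,\nu}$.

Suppose $\kappa_k<0$ and $\varphi_{\nu,e}(\Gamma_\kappa)\neq0$. By Proposition \ref{propdual} (1) with $j=k$, there exists $i\geq k+e$ such that $0\leq\nu_k\leq\kappa_i-e$. Since $\kappa_k<0$, we have $i>k$, and hence $\kappa_i\leq\kappa_1-m\leq0$. It follows that $e=0$, $\nu_k=0$ and $\kappa_1=m$. The last equality forces $\alpha_1=\beta_1=m$.

Therefore every term of \eqref{Msum} vanishes when $e>0$. When $e=0$ and the first hypothesis holds, only $\gamma=\nu+(m^k)$ contributes. This proves the first formula.

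The isomorphism $Gr(k,n)\cong Gr(m,n)$ transposes partitions and preserves the point class. So it preserves the coefficients in \eqref{defM}. The first formula for $Gr(m,n)$ is then the second formula for $Gr(k,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtop}]
Let $a\in\bZ$, $\alpha=\lambda\uparrow a$ and $\beta=\mu\uparrow(m-a)$. By \eqref{shift}, we have
$$\cO^\lambda*\cO^\mu=\cT^{-m}\big(\cT^a(\cO^\lambda)*\cT^{m-a}(\cO^\mu)\big)=q^{D(a)}\,\cT^{-m}(\cO^\alpha*\cO^\beta).$$
By Proposition \ref{proptop}, no power larger than $D(a)$ occurs, and the coefficients of $q^{D(a)}$ are given by the stated formulas.

It remains to show that $q^{D(a)}$ does occur when $D(a)$ is minimal. By the formula of Belkale and Postnikov \cite{Belk,Post} (see \cite[Proposition 2.2]{LLSY}), the smallest power of the quantum parameter in $[X^{\alpha^\vee}]\star[X^{\beta^\vee}]$ is
$$\max_i\frac{|\alpha^\vee|-|\alpha^\vee\uparrow i|+|\beta^\vee|-|\beta^\vee\uparrow(-i)|}{n}=\max_i\big(D(a)-D(a-i)\big)=0.$$
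At $t=0$, the left hand side of \eqref{etaprod} is this product, and $Q=p^{-1}$. Hence $M_{\alpha,\beta}^{\nu,0}\neq0$ for some $\nu$.
\end{proof}

\begin{example}\label{exfail}
In $QK(Gr(2,5))$, take $\alpha=\beta=(3,1)$. Then
$$\cT^{-3}(\cO^\alpha*\cO^\beta)=\cT^{-1}(\cO^{(2)}*\cO^{(2)})=\cO^{(2)}+\cO^{(1,1)}-\cO^{(2,1)}.$$
In two variables and at $t=-1$, we have
$$G_{(3,1)}^2=G_{(6,2)}+G_{(5,3)}+G_{(4,4)}-G_{(6,3)}-G_{(5,4)}.$$
For $\nu=(3,0)$, the coefficient of $\cO^\nu$ is $0$, whereas $c_{\alpha,\beta}^{\nu+(3,3)}=-1$. So the hypothesis of the first formula cannot be omitted.
\end{example}

Proposition \ref{proptop} also yields a form of strange duality that requires no localization. Let $h=\eta_{(m^{k-1},0)}$ be the class of $\{V\in X\mid B_1\subset V\}$.

\begin{cor}
The elements $(u\star h)^e\star\eta_\nu$, with $e\geq0$ and $\nu\in\cP$, form a $\bZ[t]$-basis of a subring of $QH^*_{\bC^*}(X)$. Its nonzero structure constants are the nonzero monomials $(-t)^rN_{\lambda,\mu}^{\nu,d}$, reindexed by Seidel shifts. In particular, they lie in $\bZ_{\geq0}[t]$.
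\end{cor}
\begin{proof}
We have $v\star h=\langle y+t,\cdots,(y+t)^{k-1},P\rangle=p$, so that $u\star h=Q^{-1}$. Linear independence follows from the injectivity of $\Theta$. The span contains $1=\eta_{(m^k)}$, and is closed under products by \eqref{etaprod} and Proposition \ref{proptop}. The structure constants are identified by \eqref{defM} and \eqref{shift}, and their positivity is the theorem of \cite{BCMP22}.
\end{proof}

\subsection{Proof of Corollary \ref{corthree}}
Let $k=3$ and $N_{\lambda,\mu}^{\nu,d}\neq0$. We use the following results from \cite[section 7]{LLSY}.

By Proposition 7.1 there, we may assume $\lambda_3=\mu_3=0$. By Theorem 7.3 there, we then have $d\leq1$, so we may assume $d=1$. The same theorem gives an explicit reduction to degree zero unless $\nu_i\geq\max\{\lambda_i,\mu_i\}$ for $i=1,2$. In the remaining case, it shows that
\begin{equation}\label{three}
 |\lambda|\geq m,\qquad |\mu|\geq m,\qquad \lambda_1+\mu_1>\nu_1+\nu_2.
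\end{equation}
If moreover $\nu_3=0$, then Proposition 7.6 i) there gives an explicit reduction unless
\begin{equation}\label{threeb}
 \lambda_1+\mu_2\leq m\quad\mbox{and}\quad\lambda_2+\mu_1\leq m.
\end{equation}

Note that $d_{\max}=1$. If $\nu_3>0$, then the first formula of Theorem \ref{thmtop} applies. So we may assume that $\nu_3=0$, and that \eqref{three} and \eqref{threeb} hold. These force $\lambda=\mu$, $\lambda_1+\lambda_2=m$ and $\lambda_1>\lambda_2$. Taking $a=\lambda_2$, we find
$$\alpha=(m,2\lambda_2,\lambda_2),\qquad\beta=\lambda\uparrow\lambda_1=(m-1,\lambda_1-1,\lambda_1-\lambda_2-1),\qquad D(a)=1.$$
Since $\beta_1<m$, the first formula of Theorem \ref{thmtop} applies again.\qed

\begin{example}
Let $b\geq1$, $n=3b+3$ and $\lambda=(2b,b,0)$. The value $N_{\lambda,\lambda}^{\lambda,1}=-b$ was computed directly in \cite[Example 7.5]{LLSY}, without a reduction to degree zero. By the proof above, it equals $c_{\alpha,\beta}^{(5b,4b,3b)}$ with $\alpha=\lambda+(b^3)$ and $\beta=\lambda+((b-1)^3)$. Removing full columns, we obtain
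$$N_{\lambda,\lambda}^{\lambda,1}=c_{(2b,b),(2b,b)}^{(3b+1,\,2b+1,\,b+1)}.$$
\end{example}

\end{document}
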